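\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem 1.1}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\LR}{\mathrm{LR}}

\title[Logarithmic residues and zero sums of idempotents]
{Logarithmic residues and zero sums of idempotents\\ in Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a unital C*-algebra which has no nontrivial idempotents
and yet is not spectrally regular. We also prove that left and right
spectral regularity are equivalent in every unital Banach algebra,
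although the left and the right logarithmic residues can form
different sets.
\end{abstract}

\maketitle

\section{\bf Introduction}

In \cite{BESlog} Bart, Ehrhardt, and Silbermann studied the argument
principle for functions with values in a unital complex Banach algebra
$B$. Let $D$ be a nonempty bounded Cauchy domain, not necessarily
connected. Let $f$ be a $B$-valued function which is analytic near
$\overline D$ and invertible on $\partial D$. Its left and right
\emph{logarithmic residues} are
$$
\LR_l(f,D)=\oint f'(\zeta)f(\zeta)^{-1}\,d\zeta,\qquad
\LR_r(f,D)=\oint f(\zeta)^{-1}f'(\zeta)\,d\zeta,
$$
where $\oint$ stands for $\frac1{2\pi i}\int_{\partial D}$. Call $f$
\emph{singular} if it is not invertible at some point of $D$. The
algebra $B$ is \emph{left spectrally regular} if $\LR_l(f,D)\ne0$
whenever $f$ is singular. Right spectral regularity is defined in the
same way.

Spectral regularity holds for commutative algebras \cite{Ba}, for
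algebras satisfying a polynomial identity \cite{BESlog}, and for
approximately finite-dimensional algebras \cite{BESaf}. Further
positive results, based on traces and on Fredholm theory, were obtained
in \cite{BEStr} and \cite{BESc}.

It does not hold in general. Suppose that $e_1+\dots+e_k=0$ is a
\emph{nontrivial zero sum of idempotents}, that is, not all the $e_j$
vanish. Take $k$ discs with disjoint closures and centers $\lambda_j$,
and set $f(z)=1-e_j+(z-\lambda_j)e_j$ near the $j$-th disc. Then $f$ is
singular and both its logarithmic residues are zero. By \cite{BESzero},
such a sum with $k=5$ exists in $B(\ell^2)$, while $k\le4$ is
impossible in any Banach algebra. The same mechanism applies to the
Cuntz algebras and to many algebras of operators on Banach spaces
\cite{BESfail}.

These works leave two basic questions which, as far as we know, have
remained open. The first is whether zero sums are the only obstruction:
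if $B$ has no nontrivial zero sum of idempotents, must it be spectrally
regular? The second is the issue of left versus right: do the two
notions of regularity agree, and do the two kinds of logarithmic
residues form the same subset of $B$? For functions whose inverse is
meromorphic with simple poles, the logarithmic residues of either kind
are the sums of idempotents \cite{BESmer}, so that on this class of
functions all the answers are positive.

We answer both questions.

\begin{theorem}\label{T:main}\
\begin{enumerate}
\item[(i)] There is a separable nuclear unital C*-algebra whose only
idempotents are $0$ and $1$ and which is not spectrally regular.
\item[(ii)] A unital Banach algebra is left spectrally regular if and
only if it is right spectrally regular.
\item[(iii)] If a unital Banach algebra $B$ is not spectrally regular,
then $0$ is a sum of five nonzero idempotents in some $\M_n(B)$.
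\item[(iv)] For some compact metric space $K$, the algebra
$C(K,\M_3(\C))$ contains a right logarithmic residue which is not a
left logarithmic residue.
\end{enumerate}
\end{theorem}

Our first step is algebraic. We show that the left logarithmic residues
are exactly the products $vu$ obtained from the solutions of
$$[X,T]+uv=1$$
on finitely generated projective $B$-modules for which the pair $(T,u)$
is controllable (Proposition \ref{P:description}). Attaching a
controllable pair to an analytic operator function is a known technique
of linearization theory \cite{GKL}, \cite{KMR}; what we add is the
operator $X$. For complex matrices the equation is the one defining the
Calogero--Moser spaces \cite{GH}, \cite{Wi}.

The main reduction is that the single commutator $[X,T]$ can be replaced
by an arbitrary sum of commutators, provided that the endomorphism
algebra has no finite-dimensional representations and that we pass to a
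multiple of $vu$ (Lemma \ref{L:multiple}). Passing to a multiple is
harmless when $vu=0$. This gives a characterization of spectral
regularity which is symmetric in left and right (Theorem
\ref{T:criterion}).

We then apply this characterization to an algebra of paths in
R{\o}rdam's simple C*-algebra with a finite and an infinite projection
(Proposition \ref{P:example}). Parts (iii) and (iv) follow from the
equation above, by a matrix computation and by a line bundle argument,
respectively.

\medskip
The following notation and elementary facts are used throughout. For an
algebra $J$, we write $[J,J]$ for the linear span of its commutators.
Modules over unital algebras are unital.
\begin{enumerate}
\item For an idempotent $p\in\M_n(B)$ put
$$P=pB^{n\times1},\qquad P^\vee=B^{1\times n}p,\qquad E=p\M_n(B)p.$$
Up to isomorphism, $P$ is an arbitrary finitely generated projective
right $B$-module, $P^\vee=\operatorname{Hom}_B(P,B)$, and
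$E=\operatorname{End}_B(P)$. If $u\in P$ and $v\in P^\vee$, then
$uv\in E$ and $vu\in B$. In $E$ we abbreviate $zp$ to $z$.
\item We have $p=\sum_i\xi_i\eta_i$, where $\xi_i$ and $\eta_i$ are the
columns and the rows of $p$. A dense submodule of $P$ equals $P$,
because $\sum_i\xi_i'\eta_i$ is invertible in $E$ when each $\xi_i'$ is
close to $\xi_i$.
\item A pair $(T,u)\in E\times P$ is \emph{controllable} if the
elements $T^ju$, $j\ge0$, generate the module $P$. Equivalently,
\begin{equation}\label{e:control}
p=\sum_{j=0}^{d-1}T^juh_j\qquad\text{for some $d\ge1$ and }h_j\in P^\vee.
\end{equation}
By \eqref{e:control}, controllability survives small perturbations of
$u$. A pair $(v,T)\in P^\vee\times E$ is \emph{observable} if the
elements $vT^j$ generate the left module $P^\vee$.
\item Passing to the opposite algebra of $B$ and transposing matrices
interchanges left and right logarithmic residues, columns and rows, and
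controllable and observable pairs. It changes the sign of commutators.
\end{enumerate}

\section{\bf Logarithmic residues and commutators}

We begin with two lemmas on controllable pairs. The first is the Hautus
test of control theory (cf.\ \cite{Ta}), in the form needed here.

\begin{lemma}\label{L:hautus}
The pair $(T,u)$ is controllable if and only if $(z-T)P+uB=P$ for all
$z\in\C$. The pair $(v,T)$ is observable if and only if
$P^\vee(z-T)+Bv=P^\vee$ for all $z\in\C$.
\end{lemma}

\begin{proof}
By fact (4) it is enough to prove the first statement. The condition is
necessary because $T^ju-z^ju\in(z-T)P$. Assume that it holds, and let
$P_0$ be the closed submodule generated by the $T^ju$. Let $\dot T$ be
the operator induced by $T$ on the Banach space $P/P_0$. Then
$z-\dot T$ is onto for every $z$, so the adjoint of $\dot T$ has empty
approximate point spectrum. Hence $P/P_0=0$, and fact (2) applies.
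\end{proof}

\begin{lemma}\label{L:feedback}
Let $(T,u)$ be controllable and put $T_k=T+uk$ for $k\in P^\vee$. Then
$(T_k,u)$ is controllable. For every $Y\in E$ the equation
$$[X,T_k]+uv=Y$$
has a solution $(X,v)=\Gamma(k,Y)\in E\times P^\vee$ which is linear in
$Y$ and polynomial in $k$.
\end{lemma}

\begin{proof}
Since $T^{j+1}u=T_kT^ju-u(kT^ju)$, induction gives
$T^ju=\sum_{i\le j}T_k^iu\,c_{ij}(k)$ with $c_{ij}(k)\in B$ affine in
$k$. By \eqref{e:control}, $p=\sum_{j<d}T_k^ju\,h_j(k)$ with
$h_j(k)\in P^\vee$ affine in $k$. Multiply on the right by $Y$ and apply
to each term the identity
\begin{equation}\label{e:shift}
S^juw=uwS^j-\Big[\sum_{i<j}S^iuwS^{j-1-i},\,S\Big]
\qquad(S\in E,\ w\in P^\vee).
\end{equation}
This produces the required solution.
\end{proof}

The next two lemmas pass from functions to modules and back.

\begin{lemma}\label{L:module}
Given $f$ and $D$ as in the introduction, there are an idempotent $p$
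over $B$ and $X,T\in E$, $u\in P$, $v\in P^\vee$ such that $(T,u)$ is
controllable,
\begin{equation}\label{e:CM}
[X,T]+uv=p,
\end{equation}
and $vu=\LR_l(f,D)$. If $f$ is singular, then $p\ne0$.
\end{lemma}

\begin{proof}
Shrinking $D$ slightly, we may assume that its boundary is smooth. Let
$\mathcal A$ be the Banach algebra of $B$-valued functions which are
continuous on $\overline D$ and analytic in $D$. Since $f$ is invertible
on $\partial D$, the maximum principle shows that $f\mathcal A$ is
closed. Thus $P=\mathcal A/f\mathcal A$ is a Banach right $B$-module.
Denote the class of $g$ by $\langle g\rangle$.

The kernels
$$
q_1(\zeta,z)=\frac{f(\zeta)-f(z)}{\zeta-z},\qquad
q_2(\zeta,z)=\frac{q_1(\zeta,z)-f'(\zeta)}{\zeta-z}
$$
are analytic near $\overline D\times\overline D$. For $g\in\mathcal A$
put
$$(Q_jg)(z)=\oint q_j(\zeta,z)f(\zeta)^{-1}g(\zeta)\,d\zeta\qquad(j=1,2).$$
The maps $Q_j$ are bounded and right $B$-linear, they vanish on
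$f\mathcal A$ by Cauchy's theorem, and each $Q_jg$ is analytic near
$\overline D$. In $D$ we have $Q_1g=g-fh$, where
$h(z)=\oint(\zeta-z)^{-1}f(\zeta)^{-1}g(\zeta)\,d\zeta$. Near
$\partial D$ we have $h=f^{-1}(g-Q_1g)$, so $h\in\mathcal A$. Therefore
$\langle Q_1g\rangle=\langle g\rangle$ and $Q_1^2=Q_1$. It follows that
$$
\langle g\rangle=\oint\langle q_1(\zeta,\cdot)\rangle\,
\eta_\zeta\langle g\rangle\,d\zeta,
\qquad\text{where}\quad
\eta_\zeta\langle g\rangle=f(\zeta)^{-1}(Q_1g)(\zeta).
$$
The $\eta_\zeta:P\to B$ are bounded module maps which depend norm
continuously on $\zeta$. So some Riemann sum of this integral is an
invertible endomorphism of $P$. As it factors through some $B^n$, the
module $P$ is finitely generated and projective. Write it as in fact
(1).

Now define
\begin{align*}
T\langle g\rangle&=\langle zg\rangle,&
X\langle g\rangle&=\langle Q_2g\rangle,\\
u&=\langle1\rangle,&
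v\langle g\rangle&=\oint f'(\zeta)f(\zeta)^{-1}g(\zeta)\,d\zeta.
\end{align*}
The map $v$ is well defined by Cauchy's theorem, and $vu=\LR_l(f,D)$.
Since $(\zeta-z)q_2=q_1-f'(\zeta)$,
$$(XT-TX)\langle g\rangle=\langle Q_1g\rangle-uv\langle g\rangle
=\langle g\rangle-uv\langle g\rangle,$$
which is \eqref{e:CM}.

If $\lambda\notin\overline D$, then $\lambda-T$ is invertible. Let
$\lambda\in\overline D$. Every class has a representative $g$ analytic
near $\overline D$, and $g=g(\lambda)+(z-\lambda)g_1$ with
$g_1\in\mathcal A$. So $(T,u)$ is controllable by Lemma \ref{L:hautus}.

Finally, if $P=0$, then $fh=1$ for some $h\in\mathcal A$. Then $hf=1$ on
$\partial D$, hence in $D$, and $f$ is not singular.
\end{proof}

\begin{lemma}\label{L:function}
Assume that \eqref{e:CM} holds and that $(T,u)$ is controllable. Then
there are an entire $B$-valued function $f$ and a $B$-valued polynomial
$a$ such that $f(z)$ is invertible exactly when $z\notin\sigma(T)$, and
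for such $z$
$$f'(z)f(z)^{-1}=v(z-T)^{-1}u+a(z).$$
Moreover, $(c,T)$ is observable for some $c\in P^\vee$.
\end{lemma}

\begin{proof}
Write $Xu=\sum_jT^juc_j$ with $c_j\in B$. Since $z^j-T^j$ is divisible
by $z-T$, there are polynomials $b$ and $a$, with values in $P$ and $B$
respectively, such that
$$(z-T)b(z)-ua(z)=Xu.$$
Consider the module maps
$$
R(z)=\begin{pmatrix}z-T&-u\end{pmatrix}:P\oplus B\to P,\qquad
\Omega(z)=\begin{pmatrix}-X&b(z)\\ v&a(z)\end{pmatrix}
\in\operatorname{End}_B(P\oplus B).
$$
By \eqref{e:CM},
$$R'+R\Omega=\begin{pmatrix}p-uv-(z-T)X&\ Xu\end{pmatrix}=-XR.$$
Fix $z_0\notin\sigma(T)$ and let $U$ be the solution of $U'=\Omega U$,
$U(z_0)=1$. It is entire and invertible everywhere. Since
$(RU)'=-XRU$,
\begin{equation}\label{e:transport}
R(z)U(z)=e^{-(z-z_0)X}R(z_0).
\end{equation}
Thus $U(z)$ maps $\ker R(z_0)$ onto $\ker R(z)$. Define
$$
\begin{pmatrix}m(z)\\ f(z)\end{pmatrix}
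=U(z)\begin{pmatrix}(z_0-T)^{-1}u\\ 1\end{pmatrix}.
$$
Then $\beta\mapsto(m(z)\beta,f(z)\beta)$ is an isomorphism of $B$ onto
$\ker R(z)$.

Hence $f(z)$ is invertible if and only if the coordinate projection
$\ker R(z)\to B$ is bijective. This projection is injective if and only
if $z-T$ is injective. It is onto if and only if $uB\subset(z-T)P$,
which by Lemma \ref{L:hautus} means that $z-T$ is onto. So $f(z)$ is
invertible exactly when $z\notin\sigma(T)$. For such $z$ we have
$m=(z-T)^{-1}uf$, and the second row of $U'=\Omega U$ gives
$f'=vm+af$. This proves the formula for $f'f^{-1}$.

For the last statement let $\Lambda(z)=(0\ \ 1)U(z)^{-1}$, and let
$\ell(z)=\sum_j\ell_jz^j\in P^\vee$ be its first entry. By
\eqref{e:transport}, $\binom{R(z)}{\Lambda(z)}U(z)$ is triangular with
invertible diagonal entries. So $\binom{R(z)}{\Lambda(z)}$ is
invertible, and its first column is left invertible:
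$$p\in E(z-T)+P\ell(z).$$
Since $\ell$ is entire, $c=\sum_j\ell_jT^j$ converges and
$\ell(z)-c\in P^\vee(z-T)$. Thus $p\in E(z-T)+Pc$ for every $z$.
Multiplying on the left by $P^\vee$ and using Lemma \ref{L:hautus}, we
see that $(c,T)$ is observable.
\end{proof}

\begin{proposition}\label{P:description}
An element $x\in B$ is a left (resp., right) logarithmic residue if and
only if $x=vu$ for a solution of \eqref{e:CM} with $(T,u)$ controllable
(resp., with $(v,T)$ observable). The logarithmic residues of singular
functions are those obtained with $p\ne0$. The domain can be prescribed
and the function can be chosen entire.
\end{proposition}

\begin{proof}
By fact (4) we need only consider the left case. Necessity is Lemma
\ref{L:module}. For sufficiency, take $\lambda\in D$ and replace $(X,T)$
by $(X/\epsilon,\lambda+\epsilon T)$. This preserves \eqref{e:CM} and
controllability, and for small $\epsilon>0$ it gives
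$\sigma(T)\subset D$. The function of Lemma \ref{L:function} then has
$\LR_l(f,D)=vu$. It is singular if $p\ne0$, since then
$\sigma(T)\ne\emptyset$.
\end{proof}

\begin{corollary}\label{C:dual}
An idempotent $p$ over $B$ admits a controllable pair if and only if it
admits an observable pair.
\end{corollary}

\begin{proof}
By Lemma \ref{L:feedback}, every controllable pair is part of a solution
of \eqref{e:CM}. Lemma \ref{L:function} then gives an observable pair.
The converse follows from fact (4).
\end{proof}

We now turn from one commutator to sums of commutators. The first part
of the next proof is Herstein's argument for Lie ideals which are also
subalgebras \cite[Chapter 1]{He}.

\begin{lemma}\label{L:lie}
Assume that $E$ has no nonzero finite-dimensional right module and that
$(T,u)$ is controllable. Let $J=P^\vee u$, a left ideal of $B$. Fix
$r\ge0$ and let $L$ be the linear span of the elements $[y,a]a^r$ with
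$a,y\in J$. Then $[J,J]\subset L$.
\end{lemma}

\begin{proof}
For $c\in J$, the element $[c,[y,a]a^r]$ is the coefficient of $s$ in
the $L$-valued polynomial $[y_s,a_s]a_s^r$, where $y_s=y+s[c,y]$ and
$a_s=a+s[c,a]$. So $[J,L]\subset L$. Put
$$Z=\{t\in J\mid [t,J]\subset L\}.$$
Then $[Z,J]\subset L\subset Z$, and $Z$ is a subalgebra because
$[tt',y]=[t,t'y]+[t',yt]$. For $t,t'\in L$ and $y,y'\in J$ we get in
turn
\begin{align*}
[t,t']y&=[t,t'y]-t'[t,y]\in Z,\\
y'[t,t']y&=[t,t']yy'+\big[y',[t,t']y\big]\in Z.
\end{align*}
Hence the linear span $I$ of $J[L,L]J$ lies in $Z$. It is enough to show
that $J\subset I$.

Let $P_0$ be the submodule of $P$ generated by $PI$. If $P_0=P$, then by
fact (2) we can write $p=\sum_im_it_iw_i$ with $m_i\in P$, $t_i\in I$,
and $w_i\in P^\vee$. Since $BIJ\subset I$, it follows that
$$wu=\sum_i(wm_i)t_i(w_iu)\in I\qquad\text{for all }w\in P^\vee,$$
as required.

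Suppose instead that $P_0\ne P$. The finitely generated module $P/P_0$
has a simple quotient $S$, and $SI=0$. Let $S_0$ be the linear span of
$SJ$. We claim that $\dim S_0\le1$.

Otherwise, choose linearly independent $s_1,s_2\in S_0$. By the Jacobson
density theorem for complex Banach algebras, the pair $(s_1,s_2)$ can be
sent to any pair in $S$ by an element of $B$. As $BJ\subset J$, it can
be sent to any pair in $S_0$ by an element of $J$. So there are
$e_{ij}\in J$ which act on $\C s_1+\C s_2$ as matrix units. The elements
$t=[e_{12},e_{22}]e_{22}^r$ and $t'=[e_{21},e_{11}]e_{11}^r$ of $L$ act
there as $e_{12}$ and $e_{21}$. Hence $e_{11}[t,t']e_{11}\in I$ acts
there as $e_{11}$, contradicting $SI=0$. This proves the claim.

Now $V=\operatorname{Hom}_B(P,S)$ is a nonzero right $E$-module. By
\eqref{e:control}, each $\varphi\in V$ is determined by the $d$ values
$$\varphi(T^ju)=\sum_i\varphi(\xi_i)\,(\eta_iT^ju)\in S_0\qquad(0\le j<d),$$
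where $\xi_i,\eta_i$ are as in fact (2). Thus $\dim V\le d$, contrary to
the hypothesis.
\end{proof}

\begin{lemma}\label{L:multiple}
Assume that $p\ne0$, that $E$ has no nonzero finite-dimensional right
module, and that $(T,u)$ is controllable. If $v\in P^\vee$ and
$p-uv\in[E,E]$, then for some integer $N\ge1$ the element $Nvu$ is the
left logarithmic residue of a singular function.
\end{lemma}

\begin{proof}
Keep the notation $T_k=T+uk$ and $J=P^\vee u$, and set
$$\mathcal S=\{(k,X,w)\in P^\vee\times E\times P^\vee\mid [X,T_k]+uw=p\}.$$
By Lemma \ref{L:feedback}, every $k$ occurs in some triple of
$\mathcal S$. Fix $(0,X_0,v_0)\in\mathcal S$. The complex affine span of
$\{wu\mid(k,X,w)\in\mathcal S\}$ has the form $v_0u+W$ for a linear
subspace $W$ of $B$.

\smallskip
\emph{Step 1: $[J,J]\subset W$.}
If $[X,T_k]+uw=0$, then $wu\in W$, because $(0,X,w)$ can be added to any
triple of $\mathcal S$ with first entry $k$. Together with
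\eqref{e:shift}, this shows that for finitely many $w_j\in P^\vee$,
\begin{equation}\label{e:relation}
\sum_jT_k^juw_j=0\quad\Longrightarrow\quad\sum_jw_jT_k^ju\in W.
\end{equation}

By \eqref{e:control} there is a $B$-valued polynomial
$c(z)=\sum_{j=0}^dc_jz^j$ with $c_d=1$ and $\sum_jT^juc_j=0$. Then
$uc(z)=(z-T)m(z)$ for a $P$-valued polynomial $m$. Fix $k,w\in P^\vee$.
For $s\in\C$ put
$$c^{(s)}(z)=c(z)-s\,km(z)=\sum_jc_j^{(s)}z^j.$$
Then $uc^{(s)}(z)=(z-T_{sk})m(z)$, and hence
$\sum_jT_{sk}^juc_j^{(s)}=0$. By \eqref{e:relation}, the polynomial
$$\Phi(s)=\sum_jc_j^{(s)}wT_{sk}^ju$$
takes its values in $W$. Therefore its coefficients lie in $W$.

To compute one of them, let $a=ku$ and $y=wu$, and consider the formal
series
$$G=k(z-T)^{-1}u=az^{-1}+\cdots,\qquad H=w(z-T)^{-1}u=yz^{-1}+\cdots.$$
We have $c^{(s)}=(1-sG)c$ and
$(z-T_{sk})^{-1}u=(z-T)^{-1}u(1-sG)^{-1}$. So $\Phi(s)$ is the
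coefficient of $z^{-1}$ in
$$c^{(s)}(z)\,w(z-T_{sk})^{-1}u=(1-sG)\,cH\,(1-sG)^{-1}.$$
The coefficient of $s^d$ on the right is
$$[cH,G]G^{d-1}=[y,a]a^{d-1}z^{-1}+\text{lower powers of }z.$$
Thus $[y,a]a^{d-1}\in W$ for all $a,y\in J$, and Lemma \ref{L:lie} gives
$[J,J]\subset W$.

\smallskip
\emph{Step 2: $vu\in v_0u+W$.}
With $h_j$ as in \eqref{e:control}, define $\tau:E\to J$ by
$\tau(Y)=\sum_jh_jYT^ju$. Modulo $[J,J]$ we have
\begin{align*}
\tau(YY')&=\sum_{i,j}(h_jYT^iu)(h_iY'T^ju)\equiv\tau(Y'Y),\\
\tau(uw)&=\sum_j(h_ju)(wT^ju)\equiv\sum_jwT^juh_ju=wu.
\end{align*}
Since $u(v-v_0)\in[E,E]$, we conclude that $(v-v_0)u\in[J,J]\subset W$.

\smallskip
\emph{Step 3: $vu$ is an average.}
By Step 2, $vu$ is an affine combination of elements $w_iu$ with
$(k_i,X_i,w_i)\in\mathcal S$, $1\le i\le q$. Choose a polynomial curve
$(k(s),X(s),w(s))$ which passes through the $i$-th triple at $s=i$. The
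polynomial
$$Y(s)=p-[X(s),T_{k(s)}]-uw(s)$$
vanishes at $s=1,\dots,q$. After adding $\Gamma(k(s),Y(s))$ from Lemma
\ref{L:feedback} to $(X(s),w(s))$, we may therefore assume that the whole
curve lies in $\mathcal S$.

Write $w(s)u=\sum_{j=0}^N\gamma_js^j$ with $N\ge1$. Being an affine
combination of values of this polynomial,
$vu=\gamma_0+\sum_{j=1}^N\lambda_j\gamma_j$ for some $\lambda_j\in\C$.
By Newton's identities, the first $N$ power sums of $N$ complex numbers
can be prescribed. Choose $s_1,\dots,s_N$ with
$\sum_is_i^j=N\lambda_j$ for $1\le j\le N$. Then
$$Nvu=\sum_{i=1}^Nw(s_i)u.$$
Take $N$ discs with disjoint closures. By Lemma \ref{L:feedback} and
Proposition \ref{P:description}, $w(s_i)u$ is the left logarithmic
residue of a singular function on the $i$-th disc. These functions
together define the required function on the union of the discs.
\end{proof}

\begin{theorem}\label{T:criterion}
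For a unital Banach algebra $B$ the following are equivalent.
\begin{enumerate}
\item[(i)] $B$ is not left spectrally regular.
\item[(ii)] $B$ is not right spectrally regular.
\item[(iii)] There are a nonzero idempotent $p$ over $B$ which admits a
controllable pair, and elements $u_1,\dots,u_r\in P$ and
$v_1,\dots,v_r\in P^\vee$, such that
$$p-\sum_{i=1}^ru_iv_i\in[E,E]\qquad\text{and}\qquad\sum_{i=1}^rv_iu_i=0.$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{C:dual} and fact (4), condition (iii) holds for $B$ if
and only if it holds for the opposite algebra. So it is enough to prove
that (i) and (iii) are equivalent. Lemma \ref{L:module} shows that (i)
implies (iii).

Assume (iii). We first check that every finite-dimensional right
$E$-module $V$ is zero. Define finite rank maps
$\alpha_i:V\to V\otimes_EP$ and $\beta_i:V\otimes_EP\to V$ by
$$\alpha_i(\varphi)=\varphi\otimes u_i,\qquad
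\beta_i(\varphi\otimes m)=\varphi\cdot(mv_i).$$
Then $\beta_i\alpha_i$ is the action of $u_iv_i$ on $V$, while
$\sum_i\alpha_i\beta_i$ is right multiplication by $\sum_iv_iu_i=0$.
Since commutators have trace zero on $V$,
$$\dim V=\sum_i\tr(\beta_i\alpha_i)=\sum_i\tr(\alpha_i\beta_i)=0.$$

Next let $(T,b_0)$ be a controllable pair for $p$. Choose $\epsilon>0$
so small that $(T,b_i)$ is controllable for $b_i=b_0+\epsilon u_i$,
$1\le i\le r$. Put $w_i=v_i/\epsilon$ for $1\le i\le r$ and
$w_0=-\sum_{i=1}^rw_i$. Then
$$\sum_{i=0}^rb_iw_i=\sum_{i=1}^ru_iv_i,\qquad\sum_{i=0}^rw_ib_i=0.$$
Choose scalars $\lambda_0,\dots,\lambda_r$ so that the elements
$\lambda_i+T$ have disjoint spectra. On $P^{r+1}$ set
$$
\tilde T=\diag(\lambda_i+T),\qquad
\tilde u=(b_0,\dots,b_r)^t,\qquad
\tilde v=(r+1)(w_0,\dots,w_r).
$$
For each $z$, at most one diagonal block of $z-\tilde T$ is not
invertible. Hence any equation $(z-\tilde T)m+\tilde u\beta=m'$ can be
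solved for $m\in P^{r+1}$ and $\beta\in B$, by starting with that block.
By Lemma \ref{L:hautus}, $(\tilde T,\tilde u)$ is controllable.

The diagonal entries of $1-\tilde u\tilde v\in\M_{r+1}(E)$ add up to
$(r+1)(p-\sum_iu_iv_i)\in[E,E]$. So this matrix is a sum of commutators
in $\M_{r+1}(E)$, an algebra which, like $E$, has no nonzero
finite-dimensional right module. As $\tilde v\tilde u=0$, Lemma
\ref{L:multiple} yields (i).
\end{proof}

From now on we omit the words left and right when speaking of spectral
regularity. The idempotent $p$ in Theorem \ref{T:criterion} need not lie
in $B$ itself, and this leaves room for the following example.

\begin{proposition}\label{P:example}
There is a separable nuclear unital C*-algebra $B$ which has no
idempotents other than $0$ and $1$ and is not spectrally regular.
\end{proposition}

\begin{proof}
By \cite{Ro}, there is a simple separable nuclear unital C*-algebra $A$
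which is finite but not stably finite. Replacing $A$ by the largest
finite matrix algebra over it, we may assume that $A$ is finite and
$F=\M_2(A)$ is infinite. A simple infinite unital C*-algebra contains a
unital copy of $\mathcal O_\infty$, and every nonzero projection of
$\mathcal O_\infty$ is infinite \cite{Cu}. Fix such a copy
$\mathcal O\subset F$, denote the matrix units of $F$ by $e_{ij}$, and
put
\begin{align*}
\mathcal E&=\{g\in C([0,1],F)\mid g(0)\in\mathcal O\},\\
B&=\{g\in\mathcal E\mid g(1)\in e_{11}Fe_{11}+\C e_{22}\}.
\end{align*}
The unital algebra $B$ is an extension of $\mathcal O\oplus A\oplus\C$
by $C_0((0,1),F)$, so it is separable and nuclear.

Let $g\in B$ be a projection. Replacing $g$ by $1-g$ if necessary, we
may assume that $g(1)\le e_{11}$, so that $g(1)$ is finite. The
projections $g(0)$ and $g(1)$ are homotopic in $F$, hence equivalent.
So $g(0)$ is a finite projection of $\mathcal O$. Thus $g(0)=0$, and
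$g=0$ by continuity. Every idempotent of a C*-algebra is similar to a
projection, so the only idempotents of $B$ are $0$ and $1$.

Define $b_1,b_2\in\mathcal E$ by
$$b_1(t)=e_{11}+\sqrt{1-t}\,e_{22},\qquad b_2(t)=\sqrt t\,e_{21}.$$
The row $\rho=(b_1\ \ b_2)$ satisfies $\rho\rho^*=1$, and
$b_i^*\mathcal Eb_j\subset B$ because $b_j(1)=e_{j1}$. Therefore
$p=\rho^*\rho$ is a nonzero projection of $\M_2(B)$, and
$\theta(g)=\rho^*g\rho$ is a unital homomorphism of $\mathcal E$ into
$E=p\M_2(B)p$.

Let $T=\theta(b_2)$ and let $u=\rho^*b_1$ be the first column of $p$.
Since $b_2b_1=b_2$, the element $Tu=\rho^*b_2$ is the second column of
$p$. So $(T,u)$ is controllable.

Finally, we recall the standard argument showing that
$1\in[\mathcal O,\mathcal O]$ (cf.\ \cite{Po}). Let
$s_1,s_2\in\mathcal O$ be isometries with orthogonal ranges. The map
$a\mapsto\frac12\sum_is_ias_i^*$ has norm $\frac12$, so for some
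$a\in\mathcal O$,
$$1=a-\frac12\sum_is_ias_i^*=\frac12\sum_i[s_i^*,s_ia].$$
The constant $\mathcal O$-valued functions belong to $\mathcal E$.
Applying $\theta$, we get $p\in[E,E]$. Thus condition (iii) of Theorem
\ref{T:criterion} holds with $r=1$, $u_1=0$, and $v_1=0$.
\end{proof}

Zero sums of idempotents reappear once we pass to matrices.

\begin{proposition}\label{P:five}
If $B$ is not spectrally regular, then $0$ is a sum of five nonzero
idempotents in some matrix algebra over $B$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:module}, there is a solution of \eqref{e:CM} with
$0\ne p\in\M_n(B)$ and $vu=0$. We work in
$\operatorname{End}_B(P\oplus P\oplus B)\subset\M_{2n+1}(B)$. Put
$$
\xi=\begin{pmatrix}T\\ p\\ v\end{pmatrix},\qquad
\eta=\begin{pmatrix}\frac53X&\ p-\frac53(XT+uv)&\ \frac53u\end{pmatrix}.
$$
Since $\eta\xi=p$, the element $\xi\eta$ is a nonzero idempotent. Let
$\omega=e^{2\pi i/3}$. The conjugates of $\xi\eta$ by the three powers of
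$\diag(1,\omega,\omega^2)$ add up to three times its diagonal. As
$XT+uv=p+TX$, their sum is
$$\diag(5TX,\,-2p-5TX,\,0).$$
With $c=-\frac52TX$, the two nonzero idempotents
$$\begin{pmatrix}c&\pm(p-c)&0\\ \pm c&p-c&0\\ 0&0&0\end{pmatrix}$$
add up to $\diag(-5TX,\,2p+5TX,\,0)$. So the five idempotents have sum
zero.
\end{proof}

For C*-algebras the obstruction can be expressed in terms of traces.

\begin{corollary}\label{C:trace}
Let $A$ be a unital C*-algebra. All the algebras $\M_n(A)$ are
spectrally regular if and only if $p\M_n(A)p$ has a tracial state for
every $n$ and every nonzero projection $p\in\M_n(A)$. If $A$ is simple,
then $A$ is spectrally regular if and only if it has a tracial state.
\end{corollary}

\begin{proof}
Suppose that some matrix algebra over $A$ is not spectrally regular.
Lemma \ref{L:module} gives a solution of \eqref{e:CM} with $p\ne0$ and
$vu=0$. We may take $p$ to be a projection, since an idempotent and its
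range projection define the same module. The element $y=uv$ has square
zero, so $|y|^{1/k}y=0$ and $y=\lim_k[y,|y|^{1/k}]$. Hence every bounded
trace on $E$ vanishes at $p=[X,T]+y$, and $E$ has no tracial state.

Conversely, suppose that $E=p\M_n(A)p\ne0$ has no tracial state. By
\cite{Po}, every element of a unital C*-algebra without tracial states
is a finite sum of commutators. So $p\in[E,E]$. Theorem
\ref{T:criterion}, applied to $B=\M_n(A)$ and the controllable pair
$(0,p)$, shows that $\M_n(A)$ is not spectrally regular.

If $A$ is simple, a tracial state of $A$ is faithful and so induces one
on every nonzero corner of $\M_n(A)$. If there is none, the previous
paragraph applies with $n=1$ and $p=1$.
\end{proof}

It remains to separate left from right logarithmic residues. Identify the
sphere $S^2$ with the set of rank-one projections in $\M_2(\C)$, and let
$$K=S^2\times\{\gamma\in\M_2(\C)\mid\|\gamma\|\le\tfrac12\}.$$

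\begin{proposition}\label{P:leftright}
The element $x$ of $B=C(K,\M_3(\C))$ given on $\C\oplus\C^2$ by
$$x(e,\gamma)=\diag\big(2-\tr(e\gamma),\ e\gamma\big)$$
is a right logarithmic residue but not a left logarithmic residue.
\end{proposition}

\begin{proof}
Write $\mu=\tr(e\gamma)$, so that $|\mu|\le\frac12$ and
$e\gamma e=\mu e$. Let $\delta_1,\delta_2$ be the standard basis of
$\C^2$, let $q=\diag(1,e)\in B$, and define elements of $qBq$ by
$$
T_0=\begin{pmatrix}0&\delta_2^*e\\ e\delta_1&0\end{pmatrix},\qquad
X_0=(\mu-1)\begin{pmatrix}0&\delta_1^*e\\ -e\delta_2&0\end{pmatrix}.
$$
Then $[X_0,T_0]=(\mu-1)\diag(1,-e)=q-xq$. So \eqref{e:CM} holds for the
idempotent $q$, with $x\in qB$ in the role of $u$ and $q\in Bq$ in the
role of $v$. The pair $(q,T_0)$ is observable and $qx=x$. By Proposition
\ref{P:description}, $x$ is a right logarithmic residue.

Suppose that $x$ is also a left logarithmic residue. Then $x=vu$ for a
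solution of \eqref{e:CM} with $(T,u)$ controllable. The range of $p$ is
a vector bundle $\mathcal V$ over $K$, and $u:\C^3\to\mathcal V$ and
$v:\mathcal V\to\C^3$ are bundle maps. Taking traces in \eqref{e:CM}
shows that $\mathcal V$ has rank $\tr(uv)=\tr(x)=2$. The nonzero
eigenvalue $2-\mu$ of $vu$ is an eigenvalue of $uv$, so the other
eigenvalue of $uv$ is $\mu$.

The unit circle separates these two eigenvalues. Hence
$\mathcal V=\mathcal L_1\oplus\mathcal L_2$, where $\mathcal L_1$ and
$\mathcal L_2$ are the line bundles of eigenvectors for $2-\mu$ and
$\mu$. The maps $u$ and $v$ intertwine the Riesz projections of $vu$ and
$uv$ for the unit disc. So $u=u_1\oplus u_2$ and $v=v_1\oplus v_2$ with
respect to $\C\oplus\C^2$ and $\mathcal L_1\oplus\mathcal L_2$, and
$$v_1u_1=2-\mu,\qquad v_2u_2=e\gamma.$$
The first equation shows that $\mathcal L_1$ is trivial. The second
shows that over $S^2\times\{\frac12 1\}$ the map $v_2$ is an isomorphism
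of $\mathcal L_2$ onto the tautological line bundle. By homotopy
invariance, $\mathcal L_2$ is nontrivial over $S^2\times\{0\}$.

Given $e$ and $0\ne\xi\in\C^2$, choose $\gamma$ of norm $\frac12$ with
$\gamma\xi=0$ and $e\gamma\ne0$. At the points $(e,t\gamma)$ with
$0<t\le1$, the map $v_2$ is nonzero, hence injective, and therefore
$u_2\xi=0$. Letting $t\to0$ we find that $u_2=0$ on $S^2\times\{0\}$.

Thus over $S^2\times\{0\}$ the range of $u$ is $\mathcal L_1$. By
\eqref{e:control}, $T$ leaves no fiber of $\mathcal L_1$ over this set
invariant. So the component $\mathcal L_1\to\mathcal L_2$ of $T$ is an
isomorphism over $S^2\times\{0\}$. This is impossible, because
$\mathcal L_1$ is trivial there and $\mathcal L_2$ is not.
\end{proof}

Proposition \ref{P:example}, Theorem \ref{T:criterion}, and Propositions
\ref{P:five} and \ref{P:leftright} give, in this order, the four parts
of the result announced in the introduction.

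\begin{maintheorem}
There is a separable nuclear unital C*-algebra without nontrivial
idempotents which is not spectrally regular. For every unital Banach
algebra $B$, left and right spectral regularity are equivalent, and if
they fail, then $0$ is a sum of five nonzero idempotents in some
$\M_n(B)$. For some compact metric space $K$, the algebra
$C(K,\M_3(\C))$ contains a right logarithmic residue which is not a left
one.
\end{maintheorem}

\begin{remark}\
\begin{enumerate}
\item[(i)] By Proposition \ref{P:five}, all the matrix algebras over $B$
are spectrally regular if and only if none of them contains a nontrivial
zero sum of idempotents. The number five is optimal by \cite{BESzero},
and the passage to matrices cannot be avoided by Proposition
\ref{P:example}.
\item[(ii)] Ehrhardt \cite{Eh} showed that every finite sum of
idempotents is a logarithmic residue on a connected domain. Proposition
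\ref{P:description} extends this to all logarithmic residues. In
particular, for the algebra of Proposition \ref{P:example} the failure
of spectral regularity is witnessed by an entire function on the unit
disc.
\item[(iii)] We do not know whether the spectral regularity of $B$
implies that of $\M_2(B)$. The difficulty is that a projective module
can admit a controllable pair over $\M_2(B)$ without the corresponding
module over $B$ admitting one.
\end{enumerate}
\end{remark}

\end{document}
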